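\documentclass[centertags,12pt]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fn}{\mathbb{F}_{q^n}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\N}{\mathrm{N}}

\begin{document}

\title[Exceptional linear MRD codes]{From exceptional scattered polynomials to the full classification of exceptional linear MRD codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $q$-polynomial $f\in\Fn[X]$ is exceptional scattered of index $t$ when $X^{q^t}$ and $f$ span an MRD code over infinitely many extensions of $\Fn$. Such polynomials were recently classified by Bartoli, Giannoni and Zini. We classify the exceptional $\Fn$-linear MRD codes of $q$-polynomials in every dimension $r\ge2$, for every $q$ and with no assumption on the generators. They are the generalized Gabidulin and twisted Gabidulin codes, composed with a linearized permutation polynomial. The same conclusion holds over a single field for codes of $q$-degree $d$ when $n\ge4d+2$, and it extends to punctured codes. It can fail for $n=3d-2$. The proof does not use the classification of finite simple groups.
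\end{abstract}

\maketitle

\noindent{\em Keywords}: scattered polynomial; MRD code; inertia group; Hasse--Weil bound.

\section{Introduction}

Let $q$ be a power of a prime $p$ and let $n$ be a positive integer. An $n$-dimensional $\F_q$-subspace $U$ of $\Fn^2$ determines the \emph{linear set}
\[L(U)=\{\langle\mathbf u\rangle_{\Fn}:\mathbf u\in U,\ \mathbf u\ne\mathbf 0\}\subseteq\mathrm{PG}(1,q^n).\]
It has at most $(q^n-1)/(q-1)$ points, and it is \emph{maximum scattered} when this number is attained \cite{BL}. Linear sets occur in the study of blocking sets, two-intersection sets and semifields; see \cite{Po}. Following \cite{BZ}, a $q$-polynomial $f=\sum a_iX^{q^i}\in\Fn[X]$ is \emph{scattered of index $t$} if $\{(x^{q^t},f(x)):x\in\Fn\}$ gives a maximum scattered linear set. It is \emph{exceptional} if this remains true over infinitely many extensions of $\Fn$.

Sheekey \cite{Sh} observed that these notions belong to the theory of rank-metric codes. In this paper a \emph{code} is a finite-dimensional $\Fn$-space $\cC$ of $q$-polynomials in $\Fn[X]$. Polynomials are not reduced modulo $X^{q^n}-X$. The \emph{$q$-degree} of $\cC$ is the largest $i$ such that $X^{q^i}$ occurs in a member of $\cC$. Given an $\F_q$-subspace $T$ of $\Fn$, a code of dimension $r$ is \emph{maximum rank distance (MRD) on $T$} if
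\[\dim_{\F_q}\{x\in T:f(x)=0\}\le r-1\qquad\text{for all }f\in\cC\setminus\{0\}.\]
For $T=\Fn$ we simply say MRD; proper subspaces $T$ correspond to punctured codes. Following \cite{BZZ}, $\cC$ is an \emph{exceptional MRD code} if its $\F_{q^{nm}}$-span is MRD for infinitely many $m$. Thus $f$ is (exceptional) scattered of index $t$ exactly when $\langle X^{q^t},f\rangle$ is a two-dimensional (exceptional) MRD code.

The known exceptional examples come from the codes
\[\cH_{r,s}(\eta)=\langle X+\eta X^{q^{rs}},\,X^{q^s},\,X^{q^{2s}},\ldots,X^{q^{(r-1)s}}\rangle,\qquad s\ge1,\ \eta\in\Fn.\]
These are the generalized Gabidulin codes for $\eta=0$ and the generalized twisted Gabidulin codes otherwise. By \cite{Sh,LTZ}, for $r<n$ the code $\cH_{r,s}(\eta)$ is MRD whenever
\begin{equation}\label{eq:cond}
\gcd(s,n)=1\qquad\text{and}\qquad\N(\eta)\ne(-1)^{nr},
\end{equation}
where $\N$ is the norm from $\Fn$ to $\F_q$. For $r=2$ one obtains the monomials of pseudoregulus type and the Lunardon--Polverino binomials.

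To classify scattered polynomials of index $t$ one may take $f$ \emph{normalized}: it is monic, it has no term in $X^{q^t}$, and it has a term in $X$ if $t>0$. Bartoli and Zhou \cite{BZ} and Bartoli and Montanucci \cite{BM} studied the indices $t\le2$, and \cite{BM} also restricts the shape of $f$ for larger $t$. Ferraguti and Micheli \cite{FM} treated the case in which $q$ is odd and $\max\{t,\deg_qf\}$ is an odd prime. Bartoli, Giulietti and Zini \cite{BGiu} treated all odd values of this maximum. The classification was completed very recently.

\begin{theorem}[Bartoli, Giannoni and Zini \cite{BGia}]\label{th:known}
Every normalized exceptional scattered polynomial is a monomial of pseudoregulus type or a Lunardon--Polverino binomial.
\end{theorem}

Its proof uses Hering's list of transitive linear groups, and hence the classification of finite simple groups, together with computer calculations.

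Theorem \ref{th:known} concerns two-dimensional codes that contain a monomial. Much less is known about other codes. Codes spanned by monomials were studied in \cite{BZ2} and codes containing $X$ in \cite{BZZ}. In both cases the exceptional ones are generalized Gabidulin codes if $q>5$, while some cases with $q\le5$ were left open. For codes containing $X^{q^t}$ with $t>0$ there are partial results in \cite{BZZ} and, for $r=3$, in \cite{BGh}. As pointed out in \cite{BZZ}, containing a monomial is a real restriction, because composing with an inverse map destroys the bound on the $q$-degree.

Our main result removes the restrictions on the dimension, on $q$ and on the generators. We write $\cC\circ h=\{f(h(X)):f\in\cC\}$.

\begin{theorem}\label{main}
Let $\cC$ be a code of dimension $r\ge2$ and $q$-degree $d$, and let $T$ be an $\F_q$-subspace of $\Fn$ of codimension $c$. Assume that
\[n\ge4(d+c)+2.\]
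Then $\cC$ is MRD on $T$ if and only if $\cC=\cH_{r,s}(\eta)\circ h$, where $s$ and $\eta$ satisfy \eqref{eq:cond} and $h\in\Fn[X]$ is a $q$-polynomial that is injective on $T$.
\end{theorem}

This solves the classification problem of \cite{BZZ}.

\begin{corollary}\label{cor:mrd}
A code of dimension $r\ge2$ is an exceptional MRD code if and only if it equals $\cH_{r,s}(\eta)\circ h$, where $s$ and $\eta$ satisfy \eqref{eq:cond} and $h\in\Fn[X]$ is a $q$-polynomial permuting $\Fn$.
\end{corollary}

It also contains Theorem \ref{th:known}, with an explicit bound.

\begin{corollary}\label{cor:scat}
Let $f$ be normalized and let $n\ge4\max\{t,\deg_qf\}+2$. Then $f$ is scattered of index $t$ over $\Fn$ if and only if one of the following holds:
\begin{enumerate}
\item $t=0$ and $f=X^{q^s}$ with $\gcd(s,n)=1$;
\item $t>0$, $\gcd(t,n)=1$, and either $f=X$ or $f=X^{q^{2t}}+\delta X$ with $\N(\delta)\ne0,1$.
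\end{enumerate}
\end{corollary}

As in \cite{BZ,BM}, we look for an absolutely irreducible component of a plane curve and then apply the Hasse--Weil bound. Here the component is read off from inertia groups, and none of the earlier classifications is used. Allowing $c>0$ is what makes an induction on $r$ possible.

\section{An approach based on inertia groups}

The components of a curve $\varphi(X)=\varphi(Y)$ correspond to the orbits of a point stabilizer in the geometric monodromy group of $\varphi$. A component is rational when the arithmetic stabilizer preserves its orbit. This is classical in the theory of exceptional polynomials \cite{FGS}. Monodromy groups were first applied to scattered polynomials in \cite{FM}. Orbits of inertia groups and invariant spreads appear in \cite{BGiu}, and rational orbits are found in \cite{BGia} by going through Hering's list. We construct such an orbit without first identifying the group. The proof has four steps.

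\begin{enumerate}
\item We attach a space of roots $V$ to a two-dimensional code and a subspace $T$, and compute the orbits of the inertia groups on $V$.
\item Unless the code is one of the known ones, we glue these orbits into a rational orbit of the stabilizer of a vector.
\item The Hasse--Weil bound then shows that the code is not MRD on $T$.
\item We reconstruct a code of larger dimension from its subcodes vanishing at one point.
\end{enumerate}

Step (3) uses the following result.

\begin{theorem}[{\cite[Corollary 3.11.4 and Theorem 5.2.3]{Sti}}]\label{th:HW}
Let $F=\Fn(u,v)$ be a function field with full constant field $\Fn$, where $u$ and $v$ are nonconstant of degree at most $\Delta$. Then its genus $\mathfrak g$ is at most $(\Delta-1)^2$, and $F$ has at least $q^n+1-2\mathfrak g\,q^{n/2}$ rational places.
\end{theorem}

We also use right division of $q$-polynomials \cite{Ore}. It shows that the monic greatest common divisor $h$ of a nonzero code $\cC$ is a $q$-polynomial, and that $\cC=\cC'\circ h$ for a code $\cC'$ with greatest common divisor $X$.

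Let $\K$ be the algebraic closure of $\F_q$ and let $\LL/\K(z)$ be a finite Galois extension with group $G$. For a place $w$ of $\LL$, we write $v(w)\in\K\cup\{\infty\}$ for the value of $v\in\LL$ at $w$. The stabilizer $I_w$ of $w$ in $G$ is its inertia group. It has a normal Sylow $p$-subgroup $P_w$; see \cite[Proposition 3.8.5]{Sti}.

\begin{proposition}\label{pr:orbits}
Let $v\in\LL$ satisfy $z\in\K(v)$. Two conjugates of $v$ lie in the same $I_w$-orbit if and only if they have the same value at $w$. An $I_w$-orbit of length $p^ij$, with $p\nmid j$, splits into $P_w$-orbits of length $p^i$.
\end{proposition}

\begin{proof}
The group $I_w$ preserves values at $w$. For the converse we may assume that one of the two conjugates is $v$. If $(\gamma v)(w)=v(w)$, then $\gamma^{-1}w$ and $w$ lie over the same place of $\K(v)$. So $\gamma^{-1}w=\gamma'w$ for some $\gamma'\in G$ fixing $v$, and $\gamma\gamma'\in I_w$ maps $v$ to $\gamma v$. Finally, the $P_w$-orbits in an $I_w$-orbit have the same $p$-power length, and their number divides $[I_w:P_w]$.
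\end{proof}

The next two propositions are linear algebra. We repeatedly use the fact that a vector space is not the union of two proper subspaces.

\begin{proposition}\label{pr:glue}
Let a group $H$ act on a finite vector space, and let $\cF$ be a set of at least two subspaces of equal dimension. Suppose that $u+B$ lies in one $H$-orbit whenever $B\in\cF$ and $u\notin B$. Then $(\sum\cF)\setminus(\bigcap\cF)$ lies in one $H$-orbit.
\end{proposition}

\begin{proof}
Put $D=\bigcap\cF$, and write $\sim$ for lying in the same orbit. Let $B\ne B'$ be in $\cF$. For $y\in B\setminus B'$ and $y'\in B'\setminus B$ we have $y\sim y+y'\sim y'$. Both sets are nonempty, so their union lies in one orbit. For fixed $B$, the sets $B\setminus B'$ cover $B\setminus D$ and meet pairwise. Hence $(\bigcup\cF)\setminus D$ lies in one orbit.

Now let $u=y_1+\dots+y_j\notin D$, with $y_i\in B_i\in\cF$ and $j$ minimal. If $j\ge2$, then $u\notin B_j$. So $u\sim u-y_j\notin D$, and we conclude by induction on $j$.
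\end{proof}

\begin{proposition}\label{pr:transv}
Let $Q$ be a power of $p$ and let $A$ be a one-dimensional subspace of a finite $\F_Q$-space $W$. Suppose that $P\le\mathrm{GL}(W)$ fixes $A$ pointwise and that its orbits on $W\setminus A$ are the cosets of $A$. Then $P$ consists of all the maps $1+\phi$ with $\phi\in\mathrm{Hom}_{\F_Q}(W/A,A)$.
\end{proposition}

\begin{proof}
We have $P=1+\Phi$ for an additive subgroup $\Phi$ of $\mathrm{Hom}_{\F_Q}(W/A,A)$. Identify $A$ with $\F_Q$. Each nonzero $\F_p$-linear form on $\mathrm{Hom}_{\F_Q}(W/A,A)$ is $\phi\mapsto\mathrm{Tr}_{\F_Q/\F_p}(\phi(u))$ for some $u\notin A$. Since $\Phi(u)=A$, none of these forms vanishes on $\Phi$. So $\Phi$ is the whole space.
\end{proof}

\section{MRD codes of dimension two}

Let $f,g\in\Fn[X]$ be nonzero $q$-polynomials with $\gcd(f,g)=X$ and $\deg g<\deg f=q^d$. After subtracting a multiple of $g$ from $f$, exactly one of them is inseparable, that is, has no term in $X$. The pair is of \emph{type I} if this is $f$, and of \emph{type II} if it is $g$. Let $q^a$ be the multiplicity of $0$ as a root of the inseparable one, and put $b=d-\deg_qg$. Then $a,b\ge1$.

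Fix also a separable $q$-polynomial $\ell\in\Fn[X]$ of $q$-degree $c\ge0$, which will parametrize $T$. Let $Z\subset\K$ be its space of roots. For $z$ transcendental over $\K$, let $V$ be the space of roots of the separable polynomial
\[f(\ell(X))-z\,g(\ell(X)).\]
Thus $Z\subset V$ and $\dim_{\F_q}V=d+c$. A bar denotes the image under $\ell$, so that $\bar V\cong V/Z$ is the space of roots of $f-zg$. Put
\[\LL=\K(z,V),\qquad G=\mathrm{Gal}(\LL/\K(z)),\qquad\Gamma=\mathrm{Gal}(\LL/\Fn(z)).\]
Both groups act $\F_q$-linearly on $V$ and $\bar V$, and $G$ fixes $Z$ pointwise. The polynomial $(f(\ell)-zg(\ell))/\ell$ is linear in $z$ with coprime coefficients, so it is irreducible over $\K(z)$. Hence $G$ is transitive on $V\setminus Z$. For $v\in V\setminus Z$ we have $z=f(\bar v)/g(\bar v)$.

To a place $w$ of $\LL$ we attach the subspaces
\[B_w=\{v\in V:v(w)\ne\infty\},\qquad A^0_w=\{v\in V:v(w)=0\},\]
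and $A_w=Z\oplus A_w^0\subseteq B_w$. Then $\bar B_w$ and $\bar A_w$ consist of the elements of $\bar V$ that are, respectively, finite and zero at $w$. As $I_w$ preserves values at $w$,
\begin{equation}\label{eq:move}
I_wu\subseteq u+A_w^0\qquad\text{for all }u\in B_w.
\end{equation}

Let $\cW_\infty$ be the set of places over $z=\infty$. Let $\cW_0$ be the set of places over $z=0$ in type I, and put $\cW_0=\cW_\infty$ in type II. Each of these sets is a $G$-orbit preserved by $\Gamma$. Moreover $\gamma A_w=A_{\gamma w}$ and $\gamma B_w=B_{\gamma w}$ for $\gamma\in\Gamma$. The elements of $V$ are integral over $\K[z]$, so $B_w=V$ for $w\notin\cW_\infty$.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item If $w\in\cW_\infty$, then $B_w$ has codimension $b$ and $I_w$ is transitive on $V\setminus B_w$. The $P_w$-orbits on $V\setminus B_w$ are the cosets of $B_w$. In type I, the group $I_w$ fixes $B_w$ pointwise.
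\item If $w\in\cW_0$, then $\dim A_w^0=a$, the group $I_w$ is transitive on $A^0_w\setminus\{0\}$, and $P_w$ fixes $A_w$ pointwise. For $u\in B_w\setminus A_w$ we have $I_wu=P_wu=u+A_w^0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Reducing $f-zg$ at $z=0$ gives $f$, and reducing $g-z^{-1}f$ at $z=\infty$ gives $g$. In each case the roots of the reduction, with multiplicities, are the finite values $x(w)$ with $x\in\bar V$. This gives the stated dimensions. It also gives $A_w^0=0$ for $w\in\cW_\infty$ in type I, and then $I_w$ fixes $B_w$ pointwise by \eqref{eq:move}. The other statements on $I_w$ follow from Proposition \ref{pr:orbits}, applied to the $G$-orbit $V\setminus Z$.

The $I_w$-orbits in (2) have lengths $q^a-1$ and $q^a$, so the same proposition gives the claims on $P_w$ there. In (1) we have $|V\setminus B_w|=|B_w|(q^b-1)$, so the $P_w$-orbits have length $|B_w|$. The $p$-group $P_w$ fixes a nonzero vector of $V/B_w$. Its fixed space is $I_w$-invariant, and hence is all of $V/B_w$. So these orbits are the cosets of $B_w$.
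\end{proof}

A \emph{spread} of $\bar V$ is a set of subspaces of equal dimension such that every nonzero vector lies in exactly one of them. The next lemma covers the situations in which there are too few orbits to glue.

\begin{lemma}\label{lem:spread}
Let $\cS$ be a $G$-invariant spread of $\bar V$ whose members have dimension $s$, with $1\le s<d$, and put $Q=q^s$. Suppose that, for every $w\in\cW_\infty$, the space $\bar B_w$ is zero or belongs to $\cS$.
\begin{enumerate}
\item Both $f$ and $g$ are $Q$-polynomials, and $\cS$ is the set of one-dimensional $\F_Q$-subspaces of $\bar V$.
\item If moreover $a=s$, then the group induced by $G$ on $\bar V$ contains $\mathrm{SL}_{\F_Q}(\bar V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0\ne x\in S\in\cS$ and let $E$ be the fixed field of the setwise stabilizer of $S$ in $G$. By transitivity, $\K(z)\subseteq E\subseteq\K(x)$ and $[\K(x):E]=Q-1$. Write
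\[M(X)=\prod_{x'\in S}(X-x')=\sum_{i=0}^sm_iX^{q^i},\qquad m_i\in E,\quad m_s=1.\]
If $x$ is finite at a place, then so is every element of $S$. If $x$ has a pole at $w$, then $S\cap\bar B_w=0$, and by Lemma \ref{lem:local}(1) all nonzero elements of $S$ have the same valuation at $w$. Hence $m_i$ is a polynomial in $x$ of degree at most $Q-q^i$. A nonconstant element of $E$ has degree at least $Q-1$ in $x$, so $m_1,\dots,m_s\in\K$. Since $M(x)=0$, the element
\[y=-m_0=\sum_{i=1}^sm_ix^{q^i-1}\]
has degree $Q-1$ in $x$. Therefore $E=\K(y)$.

Write $z=\alpha(y)/\beta(y)$ with $\alpha,\beta$ coprime polynomials. Then $\alpha(y)$ and $\beta(y)$ are coprime in $\K[x]$, and so are $f(x)/x$ and $g(x)/x$. After scaling $\alpha$ and $\beta$,
\[f(x)=x\,\alpha(y),\qquad g(x)=x\,\beta(y).\]
The degree $e=(q^d-1)/(Q-1)$ of $\alpha$ is prime to $p$. Suppose that $m_j\ne0$ for some $1\le j<s$, and take $j$ maximal. Then
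\[xy^e=x^{q^d}+e\,m_j\,x^{q^d-Q+q^j}+\text{lower terms},\]
while $xy^i$ has degree at most $q^d-Q+1$ for $i<e$. So $f$ has a term of degree $q^d-Q+q^j$. This number lies strictly between $q^{d-1}$ and $q^d$, which is impossible.

Thus $y=x^{Q-1}$. Every exponent $q^i$ in $f$ or $g$ is then $1$ modulo $Q-1$, which means that $s\mid i$. Also $M=X^Q-x^{Q-1}X$, so $S=\F_Qx$. This proves (1).

The group $G$ now acts $\F_Q$-linearly on $\bar V$. Let $a=s$ and $w\in\cW_0$. Then $\bar A_w$ is a one-dimensional $\F_Q$-subspace, fixed pointwise by $P_w$. In type I we have $B_w=V$. In type II we have $0\ne\bar A_w\subseteq\bar B_w\in\cS$, so $B_w=A_w$. In both types, Lemma \ref{lem:local} shows that the $P_w$-orbits on $\bar V\setminus\bar A_w$ are the cosets of $\bar A_w$. By Proposition \ref{pr:transv} and transitivity, $G$ induces all $\F_Q$-transvections of $\bar V$. These generate $\mathrm{SL}_{\F_Q}(\bar V)$.
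\end{proof}

We call a code \emph{special} if it equals $\cH_{2,s}(\eta)$ for some $s\ge1$ and some $\eta\in\Fn$ that is not the $(q^s-1)$-th power of an element of $\Fn^*$. This includes $\eta=0$.

\begin{lemma}\label{lem:orbit}
Suppose that $\langle f,g\rangle$ is not special, and let $v\in V\setminus Z$. Then the stabilizer $G_v$ has an orbit $\Omega\subseteq V\setminus(Z+\F_qv)$ that is invariant under $\Gamma_v$.
\end{lemma}

\begin{proof}
In each case below we define a nonempty set $\Omega$ which is, by its definition, invariant under $\Gamma_v$ and disjoint from $Z+\F_qv$. We only need to check that it lies in one $G_v$-orbit.

\smallskip
\noindent{\bf Case 1: type I and $b<d$.}
Here $B_w\ne Z$ for $w\in\cW_\infty$, so by transitivity the set $\cF=\{B_w:w\in\cW_\infty,\ v\in B_w\}$ is nonempty. For each such $w$, the group $I_w$ fixes $v$ and is transitive on $V\setminus B_w$. Any two of these sets meet. So we may take $\Omega=V\setminus\bigcap\cF$.

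\smallskip
\noindent{\bf Case 2: type I and $b=d$.}
Here $g$ is a scalar multiple of $X$. We have $a<d$, since otherwise $\langle f,g\rangle=\cH_{2,d}(0)$. Consider the nonempty set $\cF=\{\bar A_w:w\in\cW_0,\ \bar v\in\bar A_w\}$.

If $|\cF|\ge2$, put $\bar\Omega=(\sum\cF)\setminus(\bigcap\cF)$. This is a $G_{\bar v}$-orbit by Lemma \ref{lem:local}(2) and Proposition \ref{pr:glue}.

If $|\cF|=1$, the spaces $\bar A_w$ with $w\in\cW_0$ form a spread, and Lemma \ref{lem:spread} applies with $s=a$. For $w\in\cW_0$, the group $I_w$ is trivial on $\bar V/\bar A_w$ and transitive on $\bar A_w\setminus\{0\}$. So all determinants occur, and $G$ induces $\mathrm{GL}_{\F_Q}(\bar V)$. Hence $\bar\Omega=\bar V\setminus\F_Q\bar v$ is a $G_{\bar v}$-orbit.

In either case $|\bar\Omega|\ge2$. Let $\Omega$ be the preimage of $\bar\Omega$ in $V$, and let $R$ be the kernel of the action of $G$ on $\bar V$. For $w\in\cW_\infty$ we have $B_w=Z$. By Lemma \ref{lem:local}(1), $R$ contains $P_w$ and is transitive on every coset $u+Z\ne Z$. In particular $G_{\bar v}=RG_v$, so $G_v$ is transitive on $\bar\Omega$.

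Now let $u\in\Omega$ and $\zeta\in Z$. Choose $\gamma\in G_v$ with $\gamma u-u\notin Z$. Then choose $\nu=1+\phi\in R$ with $\phi(\gamma u-u)=\zeta$. Since $\phi(V)\subseteq Z\subseteq\ker\phi$ and $\gamma$ fixes $Z$ pointwise,
\[\nu^{-1}\gamma^{-1}\nu\gamma=1+\phi\gamma-\phi.\]
This element fixes $v$ and maps $u$ to $u+\zeta$. Hence $G_v$ is transitive on $\Omega$.

\smallskip
From now on the pair is of type II. Put
\[\cF=\{B_w:w\in\cW_\infty,\ v\in A_w\},\qquad\cF'=\{B_w:w\in\cW_\infty,\ v\in B_w\}.\]
Then $\emptyset\ne\cF\subseteq\cF'$. If $v\in A_w$, then $P_w\le G_v$. So, by Lemma \ref{lem:local}(1),
\begin{equation}\label{eq:coset}
u+B\text{ lies in one $G_v$-orbit whenever $B\in\cF$ and $u\notin B$.}
\end{equation}

\noindent{\bf Case 3: $|\cF|\ge2$.}
By \eqref{eq:coset} and Proposition \ref{pr:glue}, we may take $\Omega=(\sum\cF)\setminus(\bigcap\cF)$.

\smallskip
\noindent{\bf Case 4: $\cF=\{B\}\ne\cF'$.}
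We first show that $a\le b$. An invertible linear map has the same number of fixed vectors in $\bar V$ and in its dual. By the orbit-counting lemma, $G$ is therefore transitive on the nonzero linear forms on $\bar V$. Fix a nonzero form $\psi$ vanishing on $\bar B$. By double counting, the proportion of places $w\in\cW_\infty$ with $\bar v\in\bar A_w$ is $(q^a-1)/(q^d-1)$, and the proportion with $\psi(\bar B_w)=0$ is $(q^b-1)/(q^d-1)$. The first condition implies the second, because $\cF=\{B\}$. So $a\le b$.

Let $w\in\cW_\infty$ satisfy $v\in B_w\ne B$, and put $H=I_w\cap G_v$. By \eqref{eq:move}, $[I_w:H]\le q^a\le q^b$. So every $H$-orbit on $V\setminus B_w$ has length at least
\[q^{-b}|V\setminus B_w|=|B|(1-q^{-b}).\]
The nonempty set $B\setminus B_w$ is $H$-invariant. It has at most this many elements, since $|B\cap B_w|\ge q^{-b}|B|$. It is therefore a single $H$-orbit. Any two such sets meet, so we may take $\Omega=B\setminus\bigcap\cF'$.

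\smallskip
\noindent{\bf Case 5: $\cF=\cF'=\{B\}$.}
The spaces $\bar B_w$ with $w\in\cW_\infty$ form a spread, and Lemma \ref{lem:spread} applies with $s=\deg_qg$. The inseparable $Q$-polynomial $g$ has degree $Q$, so it is a scalar multiple of $X^Q$ and $a=s$. Hence $\bar B=\F_Q\bar v$, and $G$ induces on $\bar V$ a group containing $\mathrm{SL}_m(Q)$, where $m=d/s\ge2$.

Suppose that $m\ge3$. The map $\gamma\mapsto\gamma v-v$ is a homomorphism from $G_{\bar v}$ to the abelian group $Z$, with kernel $G_v$. So the group induced by $G_v$ on $V/B\cong\F_Q^{m-1}$ contains the derived subgroup of $\mathrm{SL}_{m-1}(Q)$. This derived subgroup is transitive on nonzero vectors. Indeed, it is $\mathrm{SL}_{m-1}(Q)$ itself unless $m=3$ and $Q\in\{2,3\}$, when it is the cyclic group of order $3$ or the quaternion group, acting regularly. By \eqref{eq:coset} we may take $\Omega=V\setminus B$.

Suppose that $m=2$. Then $\langle f,g\rangle=\cH_{2,s}(\eta)$ with $\eta\ne0$. As this code is not special, $\eta\,\theta^{Q-1}=1$ for some $\theta\in\Fn^*$. The elements of $\bar V$ satisfy an equation $\eta X^{Q^2}=z'X^Q-X$. Hence $\omega(x,y)=xy^Q-x^Qy$ satisfies $\eta\,\omega(x,y)^Q=\omega(x,y)$ for $x,y\in\bar V$. So $y\mapsto\omega(\bar v,y)$ is an $\F_Q$-linear map from $\bar V$ onto $\F_Q\theta$, with kernel $\bar B$. The set $\Omega=\{u\in V:\omega(\bar v,\bar u)=\theta\}$ is thus a coset of $B$ different from $B$, and \eqref{eq:coset} completes the proof.
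\end{proof}

\begin{proposition}\label{pr:two}
Let $\cC$ be a two-dimensional code of $q$-degree $d$ that is MRD on a subspace $T$ of codimension $c$, with $n\ge4(d+c)+2$. Let $h$ be the monic greatest common divisor of $\cC$. Then $\cC=\cC'\circ h$ with $\cC'$ special.
\end{proposition}

\begin{proof}
Write $\cC=\cC'\circ h$. Then $\cC'$ has $q$-degree $d-\deg_qh$. It is MRD on $h(T)$, whose codimension is at most $c+\deg_qh$. So we may assume that $h=X$ and $\cC=\langle f,g\rangle$ as above.

Let $M=\prod_{x\in T}(X-x)$ and write $X^{q^n}-X=\ell\circ M$. Then $\ell$ is separable of $q$-degree $c$. Since $X^{q^n}-X$ commutes with $M$, we have $M\circ\ell\circ M=(X^{q^n}-X)\circ M$. Hence $M\circ\ell=X^{q^n}-X$ and $\ell(\Fn)\subseteq T$.

Suppose that $\cC$ is not special. Take $v$ and $\Omega$ as in Lemma \ref{lem:orbit}, and let $u\in\Omega$. The minimal polynomial $\prod_{u'\in\Omega}(Y-u')$ of $u$ over $\K(v)$ is fixed by $\Gamma_v=\mathrm{Gal}(\LL/\Fn(v))$. So it has coefficients in $\Fn(v)$, and $F=\Fn(u,v)$ has full constant field $\Fn$. As $z\in\Fn(u)\cap\Fn(v)$, both $u$ and $v$ have degree at most $\Delta=q^{d+c}$ in $F$. We have $q^{n/2}\ge2\Delta^2$. By Theorem \ref{th:HW}, the number of rational places of $F$ exceeds
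\[q^n-2(\Delta^2-1)q^{n/2}\ge2q^{n/2}\ge4\Delta^2.\]

For $(\lambda:\mu)\in\mathrm{PG}(1,q)$, the function $\lambda\bar u+\mu\bar v=\ell(\lambda u+\mu v)$ is nonzero and has degree at most $2\Delta q^c$. The zeros of these functions and the poles of $u$ and $v$ account for at most
\[2(q+1)\Delta q^c+2\Delta\le3\Delta^2+\Delta^2\]
places. Some rational place avoids them all. At that place $\bar u$ and $\bar v$ take $\F_q$-linearly independent values $x,y\in\ell(\Fn)\subseteq T$ with $f(x)g(y)=f(y)g(x)$. So a nonzero member of $\cC$ vanishes at both $x$ and $y$, a contradiction.
\end{proof}

\section{MRD codes of arbitrary dimension}

For a code $\cC$ and $x\in\Fn$, put $\cC_x=\{f\in\cC:f(x)=0\}$. Once $s\ge1$ is fixed, we write $Q=q^s$ and $\sigma f=f^Q$. The map $\sigma$ is injective and semilinear, and it raises $q$-degrees by $s$. The next lemma rests on a polynomial version of the criterion for Gabidulin codes in \cite{HM}.

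\begin{lemma}\label{lem:gab}
Let $\cE$ be a code of dimension $j\ge3$ and $q$-degree at most $d$. Suppose that for more than $q^d$ elements $x$ we have $\cE_x=\langle h_x,\sigma h_x,\dots,\sigma^{j-2}h_x\rangle$ with $h_x\ne0$. Then $\cE=\langle h,\sigma h,\dots,\sigma^{j-1}h\rangle$ for some $h$.
\end{lemma}

\begin{proof}
Let $\cE'=\{f\in\cE:\sigma f\in\cE\}$. For each of the given $x$ we have $\dim\cE'_x\ge j-2\ge1$. A nonzero member of $\cE'$ cannot vanish at all these $x$, so $\dim\cE'\ge j-1$. No member of $\cE$ of maximal degree lies in $\cE'$. Hence $\cE'$ is the hyperplane formed by all the other members.

Let $d_1<\dots<d_j$ be the $q$-degrees of the nonzero members of $\cE$. Adding $s$ maps $\{d_1,\dots,d_{j-1}\}$ into $\{d_2,\dots,d_j\}$, so $d_{i+1}=d_i+s$ for all $i<j$. Any $h\in\cE$ of $q$-degree $d_1$ now has the required property.
\end{proof}

\begin{proposition}\label{pr:shape}
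Under the hypotheses of Theorem \ref{main}, suppose that $\cC$ is MRD on $T$. Then $\cC=\cH_{r,s}(\eta)\circ h$ for some $s\ge1$, some $\eta\in\Fn$ and some $q$-polynomial $h\in\Fn[X]$.
\end{proposition}

\begin{proof}
We use induction on $r$. The case $r=2$ is Proposition \ref{pr:two}, so let $r\ge3$. Let $\cD$ be the hyperplane of $\cC$ formed by the members of degree less than $q^d$, and fix a nonzero $f_0\in\cD$.

Let $x\in T$ satisfy $f_0(x)\ne0$. Then $\dim\cC_x=r-1$, $\dim\cD_x=r-2$ and $\cC=\cD+\cC_x$. Write $\cC_x=\cC'\circ(X^q-x^{q-1}X)$. The code $\cC'$ has dimension $r-1$ and $q$-degree $d-1$. It is MRD on the image of $T$ under $X^q-x^{q-1}X$, which has codimension $c+1$. The sum $d+c$ has not changed, so by induction
\[\cC_x=\cH_{r-1,s_x}(\eta_x)\circ h_x\]
for some $\eta_x$, $h_x$ and $1\le s_x\le d$. There are at least $q^{n-c}-q^d>q^{4d}$ such elements $x$, and $2d\le q^d$. So there is a set $\Xi$ of more than $q^{3d}$ of them on which $s_x=s$ is constant and $\eta_x$ is either always zero or never zero. In the first case Lemma \ref{lem:gab} gives $\cC=\cH_{r,s}(0)\circ h$.

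Assume now that $\eta_x\ne0$ for $x\in\Xi$. Comparing degrees gives $\cD_x=\langle\sigma h_x,\dots,\sigma^{r-2}h_x\rangle$. A given nonzero subspace equals $\cD_x$ for at most $q^d$ values of $x$. So more than $q^{2d}$ distinct hyperplanes $\cD_x$ of $\cD$ occur, and they span $\cD$. Therefore $\cD=\sigma\cE$ for a code $\cE$ of dimension $r-1$, and
\[\cE_x=\langle h_x,\dots,\sigma^{r-3}h_x\rangle\qquad\text{for }x\in\Xi.\]
We claim that, for some $h$,
\begin{equation}\label{eq:E}
\cE=\langle h,\sigma h,\dots,\sigma^{r-2}h\rangle.
\end{equation}
For $r\ge4$ this is Lemma \ref{lem:gab}.

Let $r=3$, write $\cE=\langle e_1,e_2\rangle$, and let $\pi$ be the projection from the space of all $q$-polynomials onto its quotient by $\cC$. The $h_x$ span $\cE$ and $\pi(h_x)=-\eta_x\pi(\sigma^2h_x)$. Hence $\pi(\cE)=\pi(\sigma^2\cE)$. For at least $q^{2d}$ values of $\lambda\in\Fn$, the polynomial $e_1+\lambda e_2$ is proportional to some $h_x$. For these values
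\[\bigl(\pi(e_1)+\lambda\pi(e_2)\bigr)\wedge\bigl(\pi(\sigma^2e_1)+\lambda^{Q^2}\pi(\sigma^2e_2)\bigr)=0.\]
The left side is a polynomial in $\lambda$ of degree at most $Q^2+1\le q^d+1<q^{2d}$. So its four coefficients $\pi(e_i)\wedge\pi(\sigma^2e_j)$ vanish, and $\dim\pi(\cE)\le1$. It follows that $\cE+\sigma\cE+\sigma^2\cE$ has dimension at most $4$. Its subspace $\cE+\sigma\cE$ has smaller $q$-degree, and hence dimension at most $3$. So $\cE\cap\sigma\cE\ne0$, which proves \eqref{eq:E}.

Finally, for $x\in\Xi$ we have $h_x\in\cE$ and $\sigma^{r-1}h_x\in\sigma^2\cE$. Since $\cC=\cD+\cC_x$,
\[\langle\sigma h,\dots,\sigma^{r-1}h\rangle=\cD\subset\cC\subseteq\langle h,\sigma h,\dots,\sigma^rh\rangle.\]
Thus $\cC=\cD\oplus\langle\alpha h+\beta\sigma^rh\rangle$ for some $\alpha,\beta\in\Fn$. This is $\cH_{r,s}(\beta/\alpha)\circ h$ if $\alpha\ne0$, and $\cH_{r,s}(0)\circ\sigma h$ if $\alpha=0$.
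\end{proof}

Note that, for $r\ge2$, the code $\cH_{r,s}(\eta)$ determines $s$ and $\eta$ and has greatest common divisor $X$.

\begin{proof}[Proof of Theorem \ref{main}]
The conditions are sufficient by the result of \cite{Sh,LTZ} quoted at \eqref{eq:cond}. Conversely, let $\cC$ be MRD on $T$, and write $\cC=\cH_{r,s}(\eta)\circ h$ by Proposition \ref{pr:shape}.

We have $\dim T\ge d+1\ge r$. By the MRD property, the evaluations at any $r$ or fewer $\F_q$-independent elements of $T$ are linearly independent forms on $\cC$. In particular $h$ is injective on $T$. Replacing $T$ by $h(T)$, we may assume that $\cC=\cH_{r,s}(\eta)$.

Suppose that $\gcd(s,n)>1$ and take $\lambda\in\F_{q^{\gcd(s,n)}}\setminus\F_q$. As $2c<n$, there is $x\ne0$ with $x,\lambda x\in T$. The evaluations at $x$ and $\lambda x$ are proportional, a contradiction. So $\gcd(s,n)=1$.

Suppose that $\N(\eta)=(-1)^{nr}$. Then $\eta\ne0$ and $rs\le d$. If $r\ge3$ and $0\ne x\in T$, then
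\[\cH_{r-1,s}(-\eta x^{Q-1})\circ(X^Q-x^{Q-1}X)\subseteq\cH_{r,s}(\eta).\]
The kernel of $X^Q-x^{Q-1}X$ on $\Fn$ is $\F_qx$. So $\cH_{r-1,s}(-\eta x^{Q-1})$ is MRD on a subspace of codimension $c+1$, and $\N(-\eta x^{Q-1})=(-1)^{n(r-1)}$. After $r-2$ such steps we reach a code $\cH_{2,s}(\eta')$ with $\N(\eta')=1$ that is MRD on a subspace of codimension $c+r-2$. Since $\gcd(s,n)=1$, the element $\eta'$ is a $(Q-1)$-th power in $\Fn^*$, so this code is not special. As $2s+c+r-2\le rs+c\le d+c$, this contradicts Proposition \ref{pr:two}.
\end{proof}

For $\lambda\in\Fn^*$ we have $\cH_{r,s}(\eta)\circ(\lambda X)=\cH_{r,s}(\eta\lambda^{Q^r-1})$ and $\N(\lambda^{Q^r-1})=1$. So in Theorem \ref{main} we can always take $h$ to be the monic greatest common divisor of $\cC$.

\begin{proof}[Proof of Corollary \ref{cor:mrd}]
Let $\cC$ be exceptional of $q$-degree $d$. Choose $m$ such that $nm\ge4d+2$ and the $\F_{q^{nm}}$-span of $\cC$ is MRD. By Theorem \ref{main} this span is $\cH_{r,s}(\eta)\circ h$, where $h$ is the monic greatest common divisor of $\cC$ and so lies in $\Fn[X]$. The span is invariant under $\mathrm{Gal}(\F_{q^{nm}}/\Fn)$, hence $\eta\in\Fn$. The conditions of the theorem over $\F_{q^{nm}}$ read
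\[\gcd(s,nm)=1,\qquad\N((-1)^r\eta)^m\ne1,\qquad h\text{ has no root in }\F_{q^{nm}}^*.\]
They imply the same conditions for $m=1$. Conversely, if they hold for $m=1$, then they hold for every prime $m>\max\{s,q,\deg h\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:scat}]
Since $f$ is normalized, $\gcd(X^{q^t},f)=X$. So $f$ is scattered of index $t$ if and only if $\langle X^{q^t},f\rangle=\cH_{2,s}(\eta)$ with $s$ and $\eta$ as in \eqref{eq:cond}. For $\eta=0$ this means that $\{X^{q^t},f\}=\{X,X^{q^s}\}$. For $\eta\ne0$ it means that $t=s$ and $f=X^{q^{2t}}+\eta^{-1}X$.
\end{proof}

In the same way, an MRD code of dimension at least $2$ and $q$-degree $d\le(n-2)/4$ that contains $X$ equals some $\cH_{r,s}(0)$. This settles the cases with $q\le5$ left open in \cite{BZ2,BZZ}.

\section{The open range for $n$}

We do not know the best possible bound on $n$ in Theorem \ref{main}. The following example shows that the constant $4$ cannot be replaced by a number smaller than $3$.

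\begin{proposition}
Let $d\ge5$ and $n=3d-2$, and let $\delta\in\F_q^*$ satisfy $\delta^n\ne1$. Then
\[\cC=\langle X^{q^d}-\delta X,\ X^q-\delta^2X^{q^{d-1}}\rangle\]
is MRD, but it is not of the form $\cH_{2,s}(\eta)\circ h$.
\end{proposition}

\begin{proof}
As $\N(\delta)\ne1$, the polynomial $k=X^q-\delta X^{q^{2d-1}}$ permutes $\Fn$. Modulo $X^{q^n}-X$, the two generators of $\cC$ are $k^{q^{d-1}}$ and $k+\delta k^{q^{2d-2}}$. So $\cC$ induces the same maps on $\Fn$ as $\cH_{2,d-1}(\delta)\circ k$, which is MRD by \eqref{eq:cond}.

Suppose that $\cC=\cH_{2,s}(\eta)\circ h$ as spaces of polynomials. Then $h$ divides $X^{q^d}-\delta X$, so it is separable. The inseparable members of $\cC$ are therefore the scalar multiples of $h^{q^s}$. Hence $s=1$ and $h$ is proportional to $X-\delta^2X^{q^{d-2}}$. Each of its $q^{d-2}$ roots satisfies $x^{q^2}=\delta^2x^{q^d}=\delta^3x$, which is impossible for $d\ge5$.
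\end{proof}

These codes are equivalent to twisted Gabidulin codes; what fails is the identity of polynomial spaces. For $r=2$ and $c=0$, we leave open whether the conclusion of Theorem \ref{main} holds for $3d-1\le n\le4d+1$.

\end{document}
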